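# Capacity of RIS-Aided Massive MIMO Systems Without a Priori CSI: When Is the Two-Timescale Design Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the capacity of the reconfigurable intelligent surface (RIS)-aided massive MIMO uplink when no channel state information (CSI) is given for free. The base station (BS) may reconfigure the RIS after every symbol, using everything it has received. Consider $K$ users, $M$ antennas, $N$ reflecting elements, coherence length $T$ and transmit power $p$, and put $s=pN$ and $n=\min\{N,T,sKT\}$. We bound the sum capacity under Rician fading from both sides in terms of the per-user SNR $s(M\min\{1,sT\}+n/K)$. A line-of-sight RIS-BS path strengthens one stream only. The bounds agree to within a constant per user, apart from a pilot factor $1-3K/T$ and, in one regime, a doubly logarithmic term. Thus the gain from adapting the RIS adds to the array gain and does not multiply it. For a Rayleigh RIS-BS channel, a fixed RIS attains the whole capacity region with vanishing loss per user when $n=o(KM)$, $K=o(M)$ and training is cheap. Far above this threshold its loss is unbounded. We also determine the optimal power scaling laws jointly in $M$, $N$ and $T$.

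**Index Terms.** Reconfigurable intelligent surface, massive MIMO, two-timescale design, noncoherent capacity, power scaling law.

## I. Introduction

An RIS with $N$ elements can deliver a received power of order $N^2$ when its phase shifts are matched to the instantaneous channel [2]. That channel must be learned anew in each coherence interval. The resulting overhead has been optimized for particular training schemes, for example in [3]–[5].

The two-timescale design [6], [7] avoids this overhead by choosing the phase shifts from statistical CSI alone. Zhi *et al.* [1] analyzed it for massive MIMO with Rician fading and estimated channels. They obtained achievable rates and power scaling laws for maximal ratio combining, and they named the ultimate performance limits of such systems as a central issue. Larger rates were later obtained with zero-forcing [8].

These are achievability results, and they leave three questions open. Firstly, what is the capacity when arbitrary coding, training and closed-loop RIS control are allowed? Secondly, when does the two-timescale design lose nothing against the best such protocol? Thirdly, are the power scaling laws in [1] limits of the channel or only of the scheme?

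The closest capacity results that we know of are the following. Karasik *et al.* [9] treat one user with a prescribed pilot phase, finite alphabets and an RIS driven by the message. For multi-antenna transmitters with feedback, Santipach and Honig [10] optimized training and feedback, and Chen [11] proved that the coherence length limits the beamforming gain of a MISO link. None of these works covers several users, a cascaded channel and a large receive array.

This paper addresses the three questions for the spatially independent channel model of [1]. Its contributions are as follows.

- We prove that no adaptive protocol obtains more than order $N(M+n/K)$ gain per user from the scattered RIS-BS paths (Corollary 1). The bound accounts for both the number and the energy of the observations.
- We bound the sum capacity from both sides, with constants independent of $K,M,N,T$ and $p$ (Theorem 1). The lower bound uses a closed-form phase design that serves all users with the same elements.
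- For a Rayleigh RIS-BS channel, we show that the two-timescale design is asymptotically optimal for the entire capacity region below the threshold $n\asymp KM$ (Theorem 2), and is far from optimal well above it (Corollary 3).
- We find the optimal power scaling law for all four Rician/Rayleigh combinations considered in [1] (Theorem 3).

Section II gives the model, and Section III bounds what adaptive estimation can achieve. Section IV states the capacity results, Section V describes the schemes, and Section VI concludes.

*Notations:* Logarithms are natural. $\|\cdot\|$ is the Euclidean or spectral norm, $\langle A,B\rangle=\operatorname{tr}(A^HB)$, and $\operatorname{sgn}z=z/|z|$. A *standard* matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. The covariance of a zero-mean row $g$ is $\mathbb E\,g^Hg$. For a set of users $\mathcal S$, the subscript $\mathcal S$ selects the columns of a channel matrix, or the principal submatrix of a covariance. The symbol $c$ is a positive constant that may change from line to line. Unless stated otherwise, it depends only on the parameters $\varepsilon,\kappa$ below. We write $a\lesssim b$ for $a\le cb$, and $a\asymp b$ if also $b\lesssim a$.

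## II. System Model

### A. Channel Model

In slot $t$ the BS receives
$$y_t=Q_tx_t+z_t,\qquad Q_t=H_2\Phi_tH_1+D. \tag{1}$$
Here $x_t\in\mathbb C^K$ collects the users' symbols, $z_t\sim\mathcal{CN}(0,I_M)$ is white noise, and $\Phi_t$ is the diagonal $N\times N$ RIS matrix. The user-RIS, RIS-BS and direct channels are
$$H_1=\sqrt\varepsilon\,\bar H_1+\tilde H_1,\qquad H_2=\sqrt\delta\,a_Ma_N^H+\tilde H_2,\qquad D=\sqrt\beta\,\tilde D. \tag{2}$$
The matrices $\tilde H_1,\tilde H_2,\tilde D$ are independent and standard. They are constant over blocks of $T$ slots and independent across blocks. The line-of-sight (LoS) components $\bar H_1,a_M,a_N$ are known and have unit-modulus entries, and $\varepsilon,\delta\ge0$ are the Rician factors.

This is the model of [1, Sec. II] with equal path losses and user Rician factors. The cascaded path loss and the noise power are absorbed into the transmit power $p$. We put $s=pN$ and $\Gamma=\bar H_1^H\bar H_1$, and assume throughout that
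$$M,N,T\ge4K,\qquad 0\le\beta\le(1+\varepsilon)N,\qquad \kappa^{-1}NI\preceq\Gamma\preceq\kappa NI. \tag{3}$$
Thus the direct link is no stronger than the scattered part of the reflected link, and the RIS resolves the users' directions. The last condition is immaterial if $\varepsilon=0$.

After a unitary rotation at the BS, we may take $a_M=\sqrt M e_1$. Define $G=[\tilde H_2,\tilde D]$, $H=[H_1^T,\sqrt\beta I_K]^T$ and $\mathbf R=H^HH$. Then
$$Q_t=\sqrt{\delta M}\,e_1a_N^H\Phi_tH_1+G\Phi_tH, \tag{4}$$
where $\Phi_t$ is padded with $K$ ones in the last term. Only antenna 1 sees the LoS component of $H_2$.

### B. Transmission Protocols

The users have independent uniform messages, and all parties share common randomness $\omega$. A user's symbols depend on its message and on $\omega$. Their expected power, averaged over the codeword, is at most $p$. Nobody is told the fading realizations.

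A general protocol lets $\Phi_t$ be any function of $(\omega,y_1,\dots,y_{t-1})$ with diagonal entries of modulus at most one. This includes pilots, beam training, blind and decision-directed methods, and an ideal control link. In a *two-timescale* protocol, $\Phi_t$ does not depend on the outputs. The two sum capacities, in nats per slot, are denoted by $C$ and $C_{\rm 2T}$. Our achievability schemes use only unit-modulus entries.

We write $\bar{\mathbb E}$ for expectation averaged over all slots of a code.

## III. Limits of Adaptive Channel Estimation

The central quantity is
$$n=\min\{N,\;T,\;sKT\}. \tag{5}$$
Up to a constant, it bounds the number of RIS directions that can be learned in one block. The three terms count elements, slots and received energy.

**Lemma 1.** *Let $G$ be a standard $m\times d$ matrix, and let $\mathcal F_0$ be independent of $G$ and of the white noises $z_i$. For $i=1,\dots,\tau$, observe $y_i=Gu_i+z_i$, where $u_i$ is $\mathcal F_{i-1}$-measurable and $\mathcal F_i$ is generated by $\mathcal F_{i-1}$ and $y_i$. Put*
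$$\Sigma=\Big(I+\sum_iu_iu_i^H\Big)^{-1},\qquad \nu=\operatorname{tr}(I-\Sigma)\le\min\Big\{d,\tau,\sum_i\|u_i\|^2\Big\}.$$
*Let $\Phi$ be diagonal and $\mathcal F_\tau$-measurable, with $\|\Phi\|\le1$. Let $O$ be an $\mathcal F_0$-measurable $d\times k$ matrix with $O^HO=I$, and put $S=(G\Phi O)^H(G\Phi O)$. For $\lambda>0$, $\sigma^2=1+1/\lambda$ and deterministic $0\preceq P\prec\sigma^{-2}I$,*
$$\mathbb E\big[e^{\operatorname{tr}(PS)-\lambda\nu}\mid\mathcal F_0\big]\le\det(I-\sigma^2P)^{-m}. \tag{6}$$
*In particular, for every $\mathcal F_0$-measurable $d\times k$ matrix $H$,*
$$\mathbb E\big[\|G\Phi H\|_F^2\mid\mathcal F_0\big]\le4\|H\|^2\big(km+\mathbb E[\nu\mid\mathcal F_0]\big). \tag{7}$$

*Proof:* See Appendix B, which uses the method of mixtures [12]. ∎

**Corollary 1.** *Let $G'$ consist of any $m$ rows of $G$ in (4). Every protocol satisfies $\bar{\mathbb E}\nu\lesssim n$ and*
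$$\bar{\mathbb E}\|G'\Phi_tH\|_F^2\lesssim N(Km+n). \tag{8}$$
*For two-timescale protocols, (8) holds with $n$ replaced by $0$.*

*Proof:* Fix a block with input matrix $X$. Let $\mathcal F_0$ contain the messages, $\omega$, $H$, the earlier blocks, and the other rows of $G$ with their noises. The LoS term can then be subtracted, and Lemma 1 applies with $u_t=\Phi_tHx_t$. Hence
$$\nu\le\min\{2N,T,\|H\|^2\|X\|_F^2\}.$$
Now use (7), the independence of $H$ and $X$, the bound $\mathbb E\|H\|^4\lesssim N^2$, and $\bar{\mathbb E}\|X\|_F^2\le KpT$. For a two-timescale protocol, apply (7) with $\tau=0$. ∎

**Remark 1.** Each observation reveals $M$ complex numbers, so one might expect a gain of order $NMn$. By (8), the gain per user is at most of order $N(M+n/K)$. All $M$ antennas and all $K$ users share one budget $n$.

## IV. Analysis of the Capacity

### A. Sum Capacity

Put $\rho=\delta sMN$. For $u\ge0$, define
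$$\gamma(u)=s\Big(M\min\{1,sT\}+\frac uK\Big),\qquad \Psi(u)=(K-1)\log\big(1+\gamma(u)\big)+\log\big(1+\gamma(u)+\rho\big). \tag{9}$$
Also let $L=1+\Psi(n)/K$ and $n_L=\min\{N,T/L,sKT\}$. Thus $L$ is essentially the rate per user.

**Theorem 1.** *If $\varepsilon>0$, then for all $\delta\ge0$ and $p>0$,*
$$\Big(1-\frac{3K}T\Big)\Psi(n_L)-cK\;\le\;C\;\le\;\Psi(n)+cK, \tag{10}$$
$$\Big(1-\frac{3K}T\Big)\Psi(0)-cK\;\le\;C_{\rm 2T}\;\le\;\Psi(0)+cK. \tag{11}$$
*The upper bounds also hold for $\varepsilon=0$.*

*Proof:* See Appendix C for the upper bounds and Section V for the lower bounds. ∎

**Corollary 2.** *Let $\varepsilon>0$ and $T\ge KL$. Then*
$$\Psi(n)-K\log L-cK\le C\le\Psi(n)+cK.$$
*The term $K\log L$ can be omitted if $\min\{N,sKT\}\le T/L$ or if $n\le KM$.*

*Proof:* We have $(3K/T)\Psi(n)\le3K$ and $\gamma(n)\le L\gamma(n_L)$. In the first special case, $n_L=n$. In the second, $n/K\le M\min\{1,sT\}$, so $\gamma(n)\le2\gamma(0)$. ∎

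### B. Optimality of the Two-Timescale Design

**Corollary 3.** *Let $\varepsilon>0$ and $T\ge KL$. If $n\le KM$, then $C-C_{\rm 2T}\lesssim K$. If $sM\ge1$ and $sT\ge1$, then*
$$C-C_{\rm 2T}\ge(K-1)\log\Big(1+\frac{n_L}{KM}\Big)-cK,$$
*where $K-1$ can be replaced by $K$ when $\delta=0$.*

*Proof:* Subtract (11) from (10), using the estimates in the preceding proof. ∎

For a Rayleigh RIS-BS channel, the loss below the threshold actually vanishes.

**Theorem 2.** *Let $\delta=0$, $\varepsilon\ge0$, $sT\ge4$ and $\xi=(n+K^2)/(KM)\le1$. Put*
$$\Delta=\xi^{1/3}+\frac1{\sqrt{sT}}+\frac KT\log\Big(2+\frac{sMT}K\Big). \tag{12}$$
*If a rate vector $(R_k)$ is achievable by any protocol, then a protocol with $\Phi_t\equiv I$ and $K$ pilot slots achieves rates $0\le R_k'\le R_k$ with*
$$\frac1K\sum_k(R_k-R_k')\lesssim\Delta.$$
*Moreover, $|C-\mathbb E\log\det(I+pM\mathbf R)|\lesssim K\Delta$.*

*Proof:* See Appendix E. ∎

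**Remark 2.** Since $n\le T$, a coherence length $T\le KM$ places a system below the threshold, however large the RIS is. The dimensions simulated in [1] have $T=196$ and $KM=512$. As another example, fix $K$ and let $p\asymp1/(MN)$ with $M\ll T\ll M^2$. Then $\Delta\to0$ uniformly in $N$.

### C. Power Scaling Laws

Fix a rate $R_0>0$. Let $p^\star$ and $p^\star_{\rm 2T}$ be the infima of the powers at which $C\ge KR_0$ and $C_{\rm 2T}\ge KR_0$, respectively.

**Theorem 3.** *The reciprocal powers have the following orders.*

| (RIS-BS, user-RIS) | $1/p^\star_{\rm 2T}$ | $1/p^\star$ |
|---|---|---|
| (Rayleigh, Rician or Rayleigh): $\delta=0$ | $N\min\{M,\sqrt{MT}\}$ | $N\big(\min\{M,\sqrt{MT}\}+\min\{N/K,\sqrt T\}\big)$ |
| (Rician, Rayleigh): $\delta>0,\ \varepsilon=0$ | $MN$ | $MN\min\{N,\sqrt T\}$ |
| (Rician, Rician): $\delta>0,\ \varepsilon>0$ | $MN^2$ | $MN^2$ |

*The implied constants depend only on $R_0,\delta,\varepsilon,\kappa$ and $K$. In the first row with $\varepsilon>0$, they do not depend on $K$.*

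*Proof:* See Appendix F. ∎

For fixed $T$, the table recovers the imperfect-CSI laws of [1, Tables II and III] and shows that no protocol improves their order. For growing $T$ and fixed $K$, it gives three further conclusions.

- Unless both hops have a LoS component, the square law $p^\star\lesssim1/N^2$ at fixed $M$ requires $T\gtrsim N^2$.
- With a Rayleigh RIS-BS channel, adaptation saves an unbounded factor in power exactly when $T\gg M^2$ and $N\gg KM$.
- In the (Rician, Rayleigh) case, adaptation saves a factor of order $\min\{N,\sqrt T\}$ for every $M$.

## V. Design of the RIS Phase Shifts

Both schemes below spend $\tau$ slots and energy $\alpha pT$ per user on training in each block, and then hold $\Phi$ fixed. The users send i.i.d. $\mathcal{CN}(0,p')$ data symbols, where $p'=(1-\alpha)p$. The BS keeps antenna 1 and $K$ orthonormal combinations of the other antennas. This gives an effective channel $F$ with white noise. Its first row is denoted by $r$ and its remaining $K\times K$ part by $F'$.

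We will verify the following conditions for a suitable $\gamma'$:
$$\begin{aligned}
\mathbb E\log\det\big(I+\tfrac p2F'^HF'\big)&\ge K\log\gamma'-cK,& p\,\mathbb E\|F'\|_F^2&\lesssim K(1+\gamma'),\\
\mathbb E\log(p\|r\|^2)&\ge\log\rho-c,& p\,\mathbb E\|r\|^2&\lesssim K(1+\gamma'+\rho).
\end{aligned}\tag{13}$$

**Lemma 2.** *Such a scheme achieves a polymatroid $\{R\ge0:\sum_{k\in\mathcal S}R_k\le\mathcal I(\mathcal S)\ \forall\mathcal S\}$ with*
$$\mathcal I(\mathcal S)\ge\Big(1-\frac\tau T\Big)\mathbb E\log\det(I+p'F_{\mathcal S}^HF_{\mathcal S})-\frac KT\sum_i\log\Big(1+\frac{pT}K\mathbb E\|F_i\|^2\Big), \tag{14}$$
*where $F_i$ are the rows of $F$. The same holds with $F'$ in place of $F$. If $\alpha=1/2$ and (13) holds, the scheme achieves the sum rate*
$$\Big(1-\frac{\tau+2K}T\Big)\psi-cK,\qquad \psi=(K-1)\log(1+\gamma')+\log(1+\gamma'+\rho). \tag{15}$$

*Proof:* See Appendix D. ∎

### A. Two-Timescale Scheme

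Fix $\Phi$, and send orthogonal pilots in $\tau=K$ slots. Antennas $2,\dots,M$ then observe their channel matrix $Q'$ in noise of variance $v=1/(\alpha pT)$. Let $W$ be an orthonormal basis of the column space of this observation, and put $F'=W^HQ'$.

**Lemma 3.** *For every fixed unit-modulus $\Phi$ and every $\mathcal S$,*
$$\mathbb E\log\det(I+p'F_{\mathcal S}'^HF'_{\mathcal S})\ge\mathbb E\log\det\big(I+p'(M-K-1)\mathbf R_{\mathcal S}\big)-K\log\Big(1+\frac2{\alpha sT}\Big). \tag{16}$$
*Now take $\alpha=1/2$ and $\Phi_{mm}=a_{N,m}[\bar H_1]_{m1}^*$. If $\varepsilon>0$, then (13) holds with $\gamma'=\gamma(0)$. If $\varepsilon=0$, the same is true with $\rho$ replaced by $\delta sM$.*

*Proof:* See Appendix D. ∎

### B. Adaptive Scheme

The training uses element grouping [15] and DFT patterns [16]. Let $J$ be an integer with
$$16\kappa^2M\le J\le\min\{N/(4K),\,sT\},\qquad \tau=K(J+1)<T, \tag{17}$$
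and put $\ell=\lfloor N/(2J)\rfloor$. Split the RIS into $\mathcal A=\mathcal A_1\cup\dots\cup\mathcal A_J$, with $|\mathcal A_j|=\ell$, and the remainder $\mathcal B$. The choice of $\mathcal A$ is specified in Appendix D.

We use antennas $2,\dots,K+1$ for $F'$. Let $g_m\in\mathbb C^K$ be the channel from element $m$ to these antennas. Let $f_m^T$ and $\bar f_m^T$ be the $m$th rows of $H_1$ and $\bar H_1$. Draw independent uniform phases $\chi_{mk}$ and $\varphi$ afresh in each block.

The users train in turn. User $k$ sends a constant symbol in slots $t=0,\dots,J$, with total energy $pT/2$. An element $m\in\mathcal A_j$ applies the coefficient $\chi_{mk}\bar f_{mk}^*e^{2\pi\mathrm ijt/(J+1)}$, while $\mathcal B$ stays fixed. After a DFT, the direct link and $\mathcal B$ appear only in bin $0$, which is discarded. Bin $j\ge1$ gives
$$Y_{jk}=\sum_{m\in\mathcal A_j}\chi_{mk}\bar f_{mk}^*f_{mk}\,g_m+\mathcal{CN}(0,vI),\qquad v=\frac2{pT}.$$
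For $m\in\mathcal A_j$, form $\check g_m=\sum_k\chi_{mk}^*Y_{jk}$ and $\theta_m=\operatorname{sgn}(\bar f_m^T\check g_m)^*$. During data transmission, set
$$\Phi_{mm}=\varphi\,\theta_m\quad(m\in\mathcal A),\qquad \Phi_{mm}=a_{N,m}\bar f_{m1}^*\quad(m\in\mathcal B). \tag{18}$$

**Lemma 4.** *If $\varepsilon>0$, this scheme satisfies (13) with $\gamma'=sJ$.*

*Proof:* See Appendix D. ∎

*Proof of the lower bounds in Theorem 1:* Lemmas 2 and 3 give the lower bound in (11). For (10), put
$$J=\big\lfloor\min\{N/(4K),\,T/(2KL),\,sT\}\big\rfloor.$$
If $J<16\kappa^2M$, then $n_L/K\lesssim M\min\{1,sT\}$. Hence $\gamma(n_L)\lesssim\gamma(0)$, and (11) suffices.

Otherwise (17) holds, $\tau\le K+T/(2L)$, and $\gamma(n_L)\lesssim sJ\le\gamma(n_L)$. By Lemmas 2 and 4,
$$C\ge(1-3K/T)\psi-\psi/(2L)-cK,\qquad \Psi(n_L)-cK\le\psi\le KL.$$
This proves (10). ∎

## VI. Conclusion

The value of closed-loop RIS control in a massive MIMO uplink is governed by the ratio $\min\{N,T,sKT\}/(KM)$. When this ratio is small, statistical CSI is enough to configure the RIS. When it is large, grouped training with the phases (18) attains the optimal gain, up to the factor $L$.

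The results have the following limitations. We have not removed the term $K\log L$ from Corollary 2 in the regime where pilot slots are the bottleneck, and the factor $1-3K/T$ and the constants are not optimized. For $\varepsilon=0$, the adaptive lower bound is proved only at the level of Theorem 3, for fixed $K$. Unequal path losses, spatial correlation and electromagnetic interference are not treated.

## Appendix A: Some Useful Results

**(U1) Dropping a circular term.** Each of the functions $\log\det(I+aF^HF)$ with $a>0$, $\log|\det F|^2$ and $\log\|F\|_F^2$ is the logarithm of a sum of squared moduli of polynomials in $F$. Such a function $\phi$ is subharmonic on complex lines. Suppose that, given $F$, the law of $E$ is invariant under multiplication by a phase. Averaging over this phase gives $\mathbb E\phi(F+E)\ge\mathbb E\phi(F)$. We call this *dropping* $E$.

**(U2) Gaussian matrices.** A standard $m\times k$ matrix $Z$ has $\mathbb E\|Z\|^4\lesssim(m+k)^2$. With (3), this gives $\mathbb E\|H\|^4\lesssim N^2$.

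For $m\ge k$, $\det(Z^HZ)$ is a product of independent Gamma variables of orders $m-k+1,\dots,m$. A Gamma variable of order $j$ has expected logarithm at least $\max\{\log(j-1),\log j-1\}$. Hence $\mathbb E\log|\det Z|^2\ge k\log k-2k$ when $m=k$. Also, as in [17], for $B\succeq0$,
$$\mathbb E\log\det(I+BZ^HZ)\ge\log\det(I+(m-k)B).$$
To see this, diagonalize $B$, expand in principal minors, and apply Jensen's inequality to the log-sum-exp function.

**(U3) Conditioning of $\mathbf R$.** We have
$$\mathbb E\operatorname{tr}\mathbf R^{-1}\le K/(N-K).$$
Indeed, $[\mathbf R^{-1}]_{kk}$ is at most the inverse squared distance from column $k$ of $H_1$ to the span of the other columns. This squared distance stochastically dominates a Gamma variable of order $N-K+1$. By the AM-GM and Jensen inequalities, it follows that $\mathbb E\log\det\mathbf R\ge K\log(N-K)$.

## Appendix B: Proof of Lemma 1

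All expectations are conditional on $\mathcal F_0$. Each $u_i$ is determined by the past, so the likelihood of $G$ is the same as for a fixed design. Given $\mathcal F_\tau$, the rows of $G$ are therefore independent Gaussian vectors with covariance $\Sigma$. Let $\hat G$ be the conditional mean, and define
$$Z(\Lambda)=\mathbb E\big[e^{2\operatorname{Re}\langle\Lambda,G\rangle-\|\Lambda\|_F^2}\mid\mathcal F_\tau\big]=e^{2\operatorname{Re}\langle\Lambda,\hat G\rangle-\operatorname{tr}(\Lambda(I-\Sigma)\Lambda^H)}.$$
This identity holds for every $\mathcal F_\tau$-measurable $\Lambda$. For deterministic $\Lambda$, we have $\mathbb EZ(\Lambda)=1$.

Fix $V\in\mathbb C^{m\times k}$ and write $VO^H=B\operatorname{diag}(b)$, where $B$ has unit-norm columns and $b_i\ge0$. Then $\|b\|=\|V\|_F$. As a function of $w\in\mathbb C^d$,
$$\log Z(B\operatorname{diag}w)=2\operatorname{Re}(w^H\zeta)-w^HAw$$
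for a vector $\zeta$ and a matrix $A\succeq0$. Since the columns of $B$ have unit norm, $A_{ii}=[I-\Sigma]_{ii}$. Hence $\operatorname{tr}A=\nu$.

Averaging $Z(B\operatorname{diag}w)$ over $w\sim\mathcal{CN}(0,\lambda I)$ gives
$$\det(I+\lambda A)^{-1}\max_w\big\{Z(B\operatorname{diag}w)\,e^{-\|w\|^2/\lambda}\big\}.$$
This quantity has mean one, and $\det(I+\lambda A)\le e^{\lambda\nu}$. Bound the maximum from below by taking $w_i=b_i\Phi_{ii}^*$. For this choice, $B\operatorname{diag}w=VO^H\Phi^H$, and its Frobenius norm is $\|w\|\le\|V\|_F$. The definition of $Z$ now yields
$$\mathbb E\exp\big(2\operatorname{Re}\langle V,G\Phi O\rangle-\sigma^2\|V\|_F^2-\lambda\nu\big)\le1.$$

For $P\succ0$, average this inequality over $V$ with independent Gaussian rows of covariance $(P^{-1}-\sigma^2I)^{-1}$. The Gaussian integral gives (6). Singular $P$ follows by monotonicity and a limit.

Finally, take $\lambda=1$ and $P=I/4$. Jensen's inequality gives $\mathbb E\operatorname{tr}S\le4(km\log2+\mathbb E\nu)$. Writing $H=O(H^HH)^{1/2}$ proves (7). ∎

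## Appendix C: Upper Bounds in Theorem 1

Because $\Phi_t$ depends on past outputs, it may be correlated with $x_t$. We avoid this correlation by giving the decoder a noisy copy of the input. The argument combines the duality bound [13] with the covering idea of [14].

**Lemma 5.** *Fix $\eta>0$. Either let $r_t$ be the first row of $Q_t$ and $Q_t'$ the other rows, or let $r_t=0$ and $Q_t'=Q_t$. Up to a term that vanishes with the error probability and the inverse code length, the sum rate of a code is at most*
$$K\log(1+1/\eta)+\log\big(1+\eta p\,\bar{\mathbb E}\|r_t\|^2\big)+\mathcal E, \tag{19}$$
*where $\mathcal E=\eta p\,\bar{\mathbb E}\|Q_t'\|_F^2$. If $Q_t'$ contains no LoS component of $H_2$, one may instead take*
$$\mathcal E=cKs^2(M+T)T(\eta+\eta^2).$$

*Proof:* Let $\tilde x_t=x_t+e_t$, where the $e_t\sim\mathcal{CN}(0,\eta pI)$ are i.i.d. and independent of the whole system. Give the decoder all $\tilde x_t$. As side information, also give it $\omega$, $H$, and the row of $G$ that enters $r_t$, if any. The controller is unchanged and does not see this extra information.

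By Fano's inequality, it suffices to bound the mutual information between the messages and $(\tilde x_t,y_t)_t$, given the side information. This is at most the mean log-likelihood ratio between the true law given the messages and any reference law that does not use the messages. We build the reference law slot by slot from three factors.

The first factor is $\tilde x_t\sim\mathcal{CN}(0,(1+\eta)pI)$. By the power constraint, its average contribution is at most $K\log(1+1/\eta)$.

The second factor, if antenna 1 is separated, is $y_{t,1}\sim\mathcal{CN}(r_t\tilde x_t,1+\eta p\|r_t\|^2)$. Since $e_t$ is independent of $r_t$, it contributes $\mathbb E\log(1+\eta p\|r_t\|^2)$. Jensen's inequality gives the second term of (19).

The third factor concerns the remaining outputs $y_t'$. If we also reveal $G$ and use $\mathcal{CN}(Q_t'\tilde x_t,I)$, it contributes $\eta p\,\mathbb E\|Q_t'\|_F^2$. This proves the first claim.

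For the second claim, do not reveal the $m$ rows $G'$ that enter $Q_t'$. In one block, let $U$ and $\tilde U$ have columns $\Phi_tHx_t$ and $\Phi_tH\tilde x_t$. The outputs are $Y'=G'U+\text{noise}$. Take the upper triangular Cholesky factorizations
$$\Omega=I+U^HU=B^HB,\qquad \tilde\Omega=I+\tilde U^H\tilde U=\tilde B^H\tilde B.$$
Column $t$ of $B$ depends only on the first $t$ columns of $U$. These are determined by the messages, the side information and the past. Gaussian conditioning therefore gives the innovations form $Y'=\Xi B$. Each column $\xi_t$ of $\Xi$ is standard and independent of the past, the messages, the side information and all the $e$'s.

As the reference factor, use the same conditional density with $\tilde U$ in place of $U$. With $\Theta=B\tilde B^{-1}$, the log-likelihood ratio of the block is
$$\|\Xi\Theta\|_F^2-\|\Xi\|_F^2-m\sum_t\log\Theta_{tt}^2.$$
Let $\Theta^\circ$ be the strictly upper triangular part of $\Theta$. Column $t$ of $\Theta$ and the columns $\xi_1,\dots,\xi_{t-1}$ are jointly independent of $\xi_t$. Thus the mean of the ratio is
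$$\mathbb E\Big[\|\Xi\Theta^\circ\|_F^2+m\sum_t\big(\Theta_{tt}^2-1-\log\Theta_{tt}^2\big)\Big]\le\mathbb E\big[(m+\|\Xi\|^2)\,\mathcal D\big],$$
where $\mathcal D=\operatorname{tr}(\Omega\tilde\Omega^{-1})-T-\log\det(\Omega\tilde\Omega^{-1})$. Add the nonnegative expression obtained by exchanging $\Omega$ and $\tilde\Omega$. Since $\Omega,\tilde\Omega\succeq I$,
$$\mathcal D\le\operatorname{tr}\big[\Omega^{-1}(\tilde\Omega-\Omega)\tilde\Omega^{-1}(\tilde\Omega-\Omega)\big]\le\|\tilde\Omega-\Omega\|_F^2.$$

Put $E=\tilde U-U$, so that $\tilde\Omega-\Omega=U^HE+E^HU+E^HE$. The $e_t$ are independent of $\Xi$, $U$, $H$ and all $\Phi_t$. Averaging over them alone gives
$$\mathbb E_e\|U^HE\|_F^2\le\eta pT\|H\|^4\|X\|_F^2,$$
$$\mathbb E_e\|E^HE\|_F^2\le(\eta p)^2\|H\|^4\big(T(T-1)K+TK(K+1)\big).$$
The matrices $\Xi$, $H$ and $X$ are independent. By (U2), $K\le T$ and $\bar{\mathbb E}\|X\|_F^2\le KpT$, the average contribution per block is at most $c(M+T)Ks^2T^2(\eta+\eta^2)$. Divide by $T$. ∎

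Write $\gamma=\gamma(n)$, and suppose that $Q_t'$ has no LoS component of $H_2$. We claim that one of the two choices in Lemma 5 gives
$$\mathcal E\lesssim K(\gamma+\sqrt\gamma)(\eta+\eta^2). \tag{20}$$
By (8), the first choice is at most $c\eta K(sM+sn/K)$. There are three cases.

- If $sT\ge1$, then $sM+sn/K=\gamma$.
- If $sT<1$ and $T>M$, then $(sM)^2\le s^2MT\le\gamma$ and $sn/K\le\gamma$.
- If $sT<1$ and $T\le M$, use the second choice and $s^2MT\le\gamma$.

This proves (20).

Now let $r_t$ be the first row of $Q_t$. By (4), (8) and $s\le1+\gamma$,
$$p\,\bar{\mathbb E}\|r_t\|^2\lesssim\rho+s(K+n)\lesssim\rho+K(1+\gamma).$$
Taking $\eta=1/(1+\gamma)$ in (19) and (20) gives $C\le\Psi(n)+cK$. For two-timescale protocols, the same argument applies with $n$ replaced by $0$. ∎

## Appendix D: Proofs of Lemmas 2–4

### A. Proof of Lemma 2

The data slots form a block-memoryless multiple-access channel $Y=FX+Z$. It achieves the polymatroid $\mathcal I(\mathcal S)=I(X_{\mathcal S};Y\mid X_{\mathcal S^c})/T$, where $X_{\mathcal S}$ denotes the inputs of the users in $\mathcal S$. By the chain rule,
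$$I(X_{\mathcal S};Y\mid X_{\mathcal S^c})\ge I(X_{\mathcal S};Y\mid X_{\mathcal S^c},F)-I(F;Y\mid X).$$
The first term is the coherent mutual information. For the second, apply the Gaussian entropy bound to each row of $Y$, followed by Jensen's inequality:
$$I(F;Y\mid X)\le\sum_i\log\det(I+pT\,\mathbb EF_i^HF_i)\le\sum_iK\log\Big(1+\frac{pT}K\mathbb E\|F_i\|^2\Big).$$
This proves (14).

Next,
$$\log\det(I+p'F^HF)\ge\log\det(I+p'F'^HF')+\log\Big(1+\frac{p'\|r\|^2}{1+p'\|F'\|_F^2}\Big).$$
Both terms on the right are nonnegative. By (13) and Jensen's inequality, their means are at least $K\log(1+\gamma')-cK$ and $\log(1+\rho/(1+\gamma'))-cK$, respectively. The sum is at least $\psi-cK$.

By (13) and concavity, the subtracted term in (14) is at most
$$\frac KT\Big[K\log(1+\gamma')+\log(1+\gamma'+\rho)+K\log\frac{cT}K+\log(cT)\Big]\le\frac{2K}T\psi+cK.$$
This proves (15). ∎

### B. Proof of Lemma 3

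Given $H$, the rows of $Q'$ are i.i.d. Gaussian with covariance $\mathbf R$. Write $Q'=\hat Q+E$, where $\hat Q$ is the conditional mean given $H$ and the pilots. The rows of $\hat Q$ have covariance $\hat{\mathbf R}=\mathbf R^2(\mathbf R+vI)^{-1}$, and its columns lie in the range of $W$. Given $H$, the error $E$ is circular and independent of the pilot observation.

Drop $W^HE$ and apply (U2). The left side of (16) is then at least $\mathbb E\log\det(I+a\hat{\mathbf R}_{\mathcal S})$, with $a=p'(M-K-1)$. Since $\hat{\mathbf R}\preceq\mathbf R$,
$$\frac{\det(I+a\mathbf R_{\mathcal S})}{\det(I+a\hat{\mathbf R}_{\mathcal S})}\le\frac{\det\mathbf R_{\mathcal S}}{\det\hat{\mathbf R}_{\mathcal S}}\le\frac{\det\mathbf R}{\det\hat{\mathbf R}}=\det(I+v\mathbf R^{-1}).$$
The first inequality holds because the ratio increases with $a$. The second follows from monotonicity of Schur complements. By (U3), the expected logarithm of the last determinant is at most $K\log(1+2v/N)$. This proves (16).

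For $\alpha=1/2$, (16) and (U3) give the first condition of (13). Since $\hat{\mathbf R}\preceq\mathbf R$ and $\hat{\mathbf R}\preceq\mathbf R^2/v$,
$$p\,\mathbb E\|F'\|_F^2\le pM\,\mathbb E\operatorname{tr}\hat{\mathbf R}+pK\,\mathbb E\operatorname{tr}\mathbf R\lesssim K\gamma(0)+K^2s.$$
Here $Ks\le\gamma(0)$ if $sT\ge1$, and $Ks\le1$ otherwise. This gives the second condition.

For $r$, keep its first entry and drop the terms containing $G$. If $\varepsilon>0$, also drop $\tilde H_1$, which leaves $N\sqrt{\delta\varepsilon M}$. If $\varepsilon=0$, the remaining term is $\mathcal{CN}(0,\delta MN)$. These observations give the third condition in both cases.

Finally, $p\,\mathbb E\|r\|^2\lesssim\rho+Ks$ in general. For $\varepsilon=0$, the sharper bound $p\,\mathbb E\|r\|^2\lesssim K(\delta sM+s)$ holds. ∎

### C. Proof of Lemma 4

*Choice of $\mathcal A$.* By (17), we have $\ell\ge N/(4J)\ge K$, $v\le8\ell$ and $N/4\le|\mathcal A|\le N/2$. Put $\Gamma_{\mathcal A}=\sum_{m\in\mathcal A}\bar f_m^*\bar f_m^T$ and $\Gamma_{\mathcal B}=\Gamma-\Gamma_{\mathcal A}$. Each summand has Frobenius norm $K$. A uniformly random set of size $J\ell$ therefore satisfies
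$$\mathbb E\big\|\Gamma_{\mathcal A}-(J\ell/N)\Gamma\big\|_F^2\le NK^2.$$
Fix a set that meets this bound. Since $N\ge64\kappa^2K^2$, (3) gives
$$\Gamma_{\mathcal A}\succeq\frac N{8\kappa}I,\qquad \Gamma_{\mathcal B}\succeq\frac N{8\kappa}I. \tag{21}$$

*Mean of the adapted part.* Let $F_{\mathcal A}=\sum_{m\in\mathcal A}\theta_mg_mf_m^T$. Condition on $H_1$ and the $\chi$'s, and put $\lambda_m=\bar f_m^Hf_m$. For $m\in\mathcal A_j$, the vector $\check g_m-\lambda_mg_m$ is Gaussian and independent of $g_m$. Its entries are i.i.d. with variance
$$V_m=Kv+\sum_{m'\in\mathcal A_j\setminus\{m\}}\Big|\sum_k\chi_{mk}^*\chi_{m'k}\bar f_{m'k}^*f_{m'k}\Big|^2.$$
Put $v_m=|\lambda_m|^2+V_m$. Regress $g_m$ on $\check g_m$, and then $\check g_m$ on $\bar f_m^T\check g_m$. This gives
$$\mathbb E[\theta_mg_m\mid H_1,\chi]=\frac{\lambda_m^*}{v_m}\cdot\frac{\bar f_m^*}K\cdot\frac{\sqrt\pi}2\sqrt{Kv_m}.$$
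The vector $f_m-\lambda_m\bar f_m/K$ has mean zero and is independent of $(\lambda_m,V_m)$. The law of this pair does not depend on $m$. Hence
$$\mathbb EF_{\mathcal A}=\mu\Gamma_{\mathcal A},\qquad \mu=\frac{\sqrt\pi}{2K^{3/2}}\,\mathbb E\frac{|\lambda_m|^2}{\sqrt{v_m}}.$$
We have $\mathbb E|\lambda_m|\ge\sqrt\varepsilon K$ and $\mathbb Ev_m\le K[(1+\varepsilon)(K+\ell)+v]\lesssim K\ell$. By the Cauchy-Schwarz inequality,
$$\mathbb E\frac{|\lambda_m|^2}{\sqrt{v_m}}\ge\frac{(\mathbb E|\lambda_m|)^2}{\sqrt{\mathbb Ev_m}},$$
so $\mu\gtrsim\ell^{-1/2}$. By (21), all singular values of $\mathbb EF_{\mathcal A}$ are at least $\sigma_0=c\sqrt{NJ}$.

*Fluctuation.* The groups make independent contributions $G_j\Theta_jH_{1,j}$ to $F_{\mathcal A}$. Here $G_j$ is $K\times\ell$, $\Theta_j=\operatorname{diag}(\theta_m)_{m\in\mathcal A_j}$, and $H_{1,j}$ is $\ell\times K$.

Given $H_1$ and $\chi$, the observations of group $j$ depend on $G_j$ only through $G_j\Pi$. Here $\Pi$ projects onto the span of the $K$ probing vectors. The part $G_j(I-\Pi)$ is independent of $(G_j\Pi,\Theta_j)$, and $\mathbb E\|G_j\Pi\|^2\lesssim K$ by (U2). Thus
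$$\mathbb E\|G_j\Theta_jH_{1,j}\|_F^2\lesssim K\,\mathbb E\|H_{1,j}\|_F^2.$$
Summing over the groups gives $\mathbb E\|F_{\mathcal A}-\mathbb EF_{\mathcal A}\|_F^2\lesssim K^2N$.

Let $q$ be the number of singular values of $F_{\mathcal A}$ below $\sigma_0/2$. By Mirsky's inequality, the squared changes in the ordered singular values sum to at most the squared Frobenius distance. Therefore
$$\mathbb Eq\lesssim K^2/J. \tag{22}$$

*Determinant.* The matrix $F'$ is $\varphi F_{\mathcal A}$ plus the contributions of $\mathcal B$ and the direct link. These contributions are independent of $\varphi F_{\mathcal A}$. In $\mathbb E\log|\det F'|^2$, drop the direct link and then the rows of $\tilde H_1$ in $\mathcal B$.

The remaining contribution of $\mathcal B$ has i.i.d. Gaussian rows with covariance $\varepsilon\Gamma_{\mathcal B}$. By (21), it can be written as $\sqrt{cN}Z$, with $Z$ standard, plus an independent circular term. Drop that term too.

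Condition on $\varphi F_{\mathcal A}$. By unitary invariance of $Z$, we may take this matrix to be diagonal. Drop the entries of $Z$ outside the $q\times q$ block of small singular values. Within that block, the diagonal part may be given a uniform random phase without changing the law of the absolute determinant, so it can also be dropped. By (U2), the conditional mean of the log squared determinant is at least
$$(K-q)\log(\sigma_0^2/4)+q\log(cNq)-2q\ge K\log(NJ)-q\log(J/K)-cK.$$
Here we used $q\log(K/q)\le K$. By (22),
$$\mathbb E[q\log(J/K)]\lesssim K\cdot\frac KJ\log\frac JK\lesssim K.$$
This proves the first condition of (13).

*Remaining conditions.* Apply (7) to the $K$ antennas used for $F'$, with $\nu\le K(J+1)$. Since $J\ge K$, this gives $p\,\mathbb E\|F'\|_F^2\lesssim KsJ$.

The first row of $G$ is independent of $\Phi$, so $p\,\mathbb E\|r\|^2\lesssim\rho+Ks$. In the first entry of $r$, drop the contribution of $\mathcal A$, which carries the independent phase $\varphi$. Then drop the terms containing $G$ and $\tilde H_1$. What remains is $|\mathcal B|\sqrt{\delta\varepsilon M}$, with $|\mathcal B|\ge N/2$. This proves (13). ∎

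## Appendix E: Proof of Theorem 2

Put $f(\mathcal S)=\mathbb E\log\det(I+pM\mathbf R_{\mathcal S})$.

*Converse.* Set $\eta=\xi^{1/3}/2$ and $g=(1+\eta)M$. Fix $\mathcal S$, and write $H_{\mathcal S}=O\mathbf R_{\mathcal S}^{1/2}$ and $S_t=(G\Phi_tO)^H(G\Phi_tO)$.

Give the decoder all channels and the messages outside $\mathcal S$. Let $V_t$ be the conditional covariance of $x_{t,\mathcal S}$ given this information, $\omega$ and the past outputs. Put $V_t'=\mathbf R_{\mathcal S}^{1/2}V_t\mathbf R_{\mathcal S}^{1/2}$. Fano's inequality and the Gaussian entropy bound give
$$\sum_{k\in\mathcal S}R_k\le\bar{\mathbb E}\log\det(I+V_t'S_t)+o(1).$$
Now $S_t\preceq gI+(S_t-gI)_+$, where the subscript denotes the positive part. Concavity of $\log\det$ gives
$$\log\det(I+V_t'S_t)\le\log\det(I+gV_t')+\frac1g\operatorname{tr}(S_t-gI)_+. \tag{23}$$

We have $\mathbb E[V_t\mid H,\omega]\preceq\operatorname{Cov}(x_{t,\mathcal S}\mid\omega)$. The matrix on the right is diagonal, and its average is at most $pI$. By Jensen's inequality, the first term in (23) averages to at most $f(\mathcal S)+K\eta$.

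For the second term, fix $0\preceq P\preceq I$. Apply (6) with $\lambda=1/\eta$ to the matrix $\eta P/(1+\eta)$. Since $-\log(1-x)\le x+x^2$ on $[0,1/2]$,
$$\mathbb E\exp\Big(\frac{\eta M}g\operatorname{tr}\big[P(S_t-gI)\big]-\frac\nu\eta\Big)\le e^{\eta^2MK}.$$
The maximum of $\operatorname{tr}[P(S_t-gI)]$ over such $P$ is $\operatorname{tr}(S_t-gI)_+$. These matrices have an $\eta$-net in spectral norm of size at most $(3/\eta)^{K^2}$. Sum the last inequality over the net and apply Jensen's inequality:
$$\frac1g\bar{\mathbb E}\operatorname{tr}(S_t-gI)_+\le\frac{\bar{\mathbb E}\nu}{\eta^2M}+\eta K+\frac{K^2\log(3/\eta)}{\eta M}+\eta\Big(\frac{\bar{\mathbb E}\operatorname{tr}S_t}g+K\Big).$$
We know that $\bar{\mathbb E}\nu\lesssim n\le\xi KM$ and $K/M\le\xi=8\eta^3$. Also, $\bar{\mathbb E}\operatorname{tr}S_t\lesssim KM$ by (7). Every term is therefore at most $cK\eta$, and
$$\sum_{k\in\mathcal S}R_k\le f(\mathcal S)+cK\xi^{1/3}. \tag{24}$$

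*Achievability.* Use the scheme of Section V-A with $\Phi=I$ and $\alpha=(sT)^{-1/2}$, and discard $r$. We have $p\,\mathbb E\|F'\|_F^2\lesssim KsM$ and $f(\mathcal S)\le K\log(1+csM)$. Hence (14) and (16) give
$$\mathcal I(\mathcal S)\ge f(\mathcal S)-cK\Big[\alpha+\frac KM+\frac KT\log\Big(2+\frac{sMT}K\Big)\Big]\ge f(\mathcal S)-cK\Delta. \tag{25}$$

By Edmonds' formula [18], the largest sum of a vector $R'\le R$ in the polymatroid of $\mathcal I$ equals
$$\min_{\mathcal S}\Big\{\mathcal I(\mathcal S)+\sum_{k\notin\mathcal S}R_k\Big\}.$$
By (24) and (25), this is at least $\sum_kR_k-cK\Delta$. Taking $\mathcal S$ to be the set of all users in (24) and (25) proves the last assertion. ∎

## Appendix F: Proof of Theorem 3

In this appendix, constants may depend on the parameters listed in the theorem.

*The case $\delta=0$.* Put $a=\min\{M,\sqrt{MT}\}$, $b=\min\{N/K,\sqrt T\}$ and $s=t/(a+b)$. Then $\gamma(n)\le2\max\{t,t^2\}$. Use (19) with $r_t=0$, together with (20). Choose $\eta$ large and then $t$ small. This gives $C<KR_0$, and proves the converse.

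For achievability, let $t\ge2$. If $a\ge b$, then $\gamma(0)\ge t/2$, and Lemmas 2 and 3 suffice when $t$ is large.

If $b>a$, then $\sqrt T>a\ge K$, so $T/K\ge b$. Hence
$$\gamma(n_L)\ge t/(2L),\qquad L\le1+\log(1+2t^2).$$
For $\varepsilon>0$, (10) now gives $C\ge KR_0$ for a large constant $t$. The case $\varepsilon=0$ is completed below. The same reasoning with $s=t/a$ and $\gamma(0)$ proves the two-timescale law for every $\varepsilon\ge0$.

*Converses for $\delta>0$.* By (19) with $r_t=0$, we have $C<KR_0$ whenever $p\,\bar{\mathbb E}\|Q_t\|_F^2$ is below a sufficiently small constant for all protocols. The bound $\mathbb E\|Q_t\|_F^2\lesssim MN^2$ always holds. This proves the converse in the last row, and (11) gives the matching achievability.

Now let $\varepsilon=0$, and let $h_k$ be column $k$ of $H_1$. Apply Lemma 1 to the standard row $h_k^T$. Let $\mathcal F_0$ contain the messages, $\omega$, the earlier blocks and all other channels. A block gives $MT$ scalar observations of $h_k$, with total probing energy at most $\|H_2\|_F^2\sum_t|x_{t,k}|^2$. By (7),
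$$\bar{\mathbb E}|a_N^H\Phi_th_k|^2\lesssim N(1+\min\{N,sMT\}).$$
Together with (4) and (8), this yields
$$p\,\bar{\mathbb E}\|Q_t\|_F^2\lesssim sM(1+\min\{N,sMT\}).$$
The right side is small when $sM\min\{N,\sqrt T\}$ is small. For two-timescale protocols, the bound is $csM$. Lemmas 2 and 3, with $\rho$ replaced by $\delta sM$, match the latter bound.

*Adaptive achievability for $\varepsilon=0$ and any $\delta\ge0$.* Put $w=1+\delta M$ and $b'=\min\{N,\sqrt T\}$. It remains to show that $sw=t/b'$ suffices for a large constant $t$. If $b'$ is bounded, the two-timescale scheme already gives this after enlarging $t$. We may therefore assume $b'\ge t\ge4$.

Use only user 1 and antenna 1. Form $J=\lfloor b'\rfloor$ groups of $\ell=\lfloor N/J\rfloor$ elements. DFT training in $J+1\le T/2$ slots, with half the energy, reveals each group sum
$$u_j=\sum_{m\in\mathcal A_j}[H_2]_{1m}[H_1]_{m1}$$
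in noise of variance $v=2/(pT)\lesssim w\ell$. Set the common coefficient $\theta_j$ of group $j$ to the conjugate phase of this observation.

Given $H_2$, we have $u_j\sim\mathcal{CN}(0,w_j)$, where $w_j=\sum_{m\in\mathcal A_j}|[H_2]_{1m}|^2$. Also, $\mathbb Ew_j=w\ell$ and $\mathbb E\sqrt{w_j}\ge\sqrt\ell\,\mathbb E|[H_2]_{11}|\gtrsim\sqrt{w\ell}$. Hence
$$\mathbb E[\theta_ju_j]=\frac{\sqrt\pi}2\,\mathbb E\frac{w_j}{\sqrt{w_j+v}}\ge\frac{\sqrt\pi}2\,\frac{(\mathbb E\sqrt{w_j})^2}{\sqrt{w\ell+v}}\gtrsim\sqrt{w\ell}.$$
The groups, the leftover elements and the direct link contribute independently. The effective scalar channel $F$ therefore satisfies $|\mathbb EF|^2\gtrsim wNJ$ and $\operatorname{Var}F\le2wN$.

For a Gaussian input of power $p'$ independent of $F$, the use-and-then-forget bound [19] states that
$$I(x;Fx+z)\ge\log\Big(1+\frac{p'|\mathbb EF|^2}{1+p'\operatorname{Var}F}\Big).$$
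Since $sw\le1$ and $swJ\ge t/2$, the resulting rate is at least $\frac12\log(1+ct)$. This exceeds $KR_0$ for large $t$. It completes the second row and, for fixed $K$, the first row with $\varepsilon=0$. ∎
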